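\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Cost}{\mathcal C}
\newcommand{\X}{\mathscr X}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Large deviations with Riesz interactions]{Large Deviations of Brownian Particles with Sub-Coulomb Riesz Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on the entropy dissipation method of Wang, Wu and Zhang for the Dean--Kawasaki equation, we study Brownian particles on $\T$ with the mean-field repulsion $|x|^{-s}$, $0<s<d-2$. Hess-Childs proved a large deviation upper bound for their empirical trajectory, and a lower bound on a restricted class of paths. We establish the full large deviation principle, with an explicit good rate function, for every $s$ when $d\le12$, and for $s\le4$ or $s\ge d-4$ in every dimension. The main step is the approximation of an arbitrary path of finite cost by regular paths, without increase of the cost. It rests on a pointwise estimate of the density by the force, derived from a Morawetz-type inequality and compensated integrability.
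\end{abstract}

\subjclass[2020]{60F10; 60K35; 35Q84}
\keywords{Large deviations, Riesz gas, singular interactions, entropy dissipation}
\maketitle

\section{Introduction}

Macroscopic fluctuation theory predicts that a particle system follows an atypical density profile with an exponentially small probability, whose rate is given by a quadratic control problem. For mean-field diffusions with regular forces, this is the theorem of Dawson and G\"artner \cite{DG87}. We consider the singular system
\begin{equation}\label{IPS}
\mathrm dX_i=F_i\dd t+\sqrt2\dd B_i,\qquad F_i=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad i=1,\dots,N,
\end{equation}
on the torus $\T=\R^d/\mathbb Z^d$. Here the $B_i$ are independent Brownian motions and $K=-\nabla g$ is a repulsive Riesz force. Fix $T>0$, and regard $\mu^N_t=\frac1N\sum_i\delta_{X_i(t)}$ as a random element of $\X=C([0,T];\mathcal P(\T))$. The expected cost of a path $\mu$ is the least value of
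\[
\Cost(\mu,v)=\frac14\int_0^T\!\!\int_{\T}|v|^2\dd\mu_t\dd t
\]
over the vector fields $v$ for which
\begin{equation}\label{skeleton}
\partial_t\mu=\Delta\mu-\nabla\cdot\big(\mu(E_\mu+v)\big),\qquad E_\mu=K*\mu .
\end{equation}

Hess-Childs \cite{HC23} studied \eqref{IPS} for $g\sim|x|^{-s}$ with $0\le s<d-2$. He obtained a full large deviation principle in the logarithmic case $s=0$. For $s>0$ he proved an upper bound, and a lower bound restricted to paths with additional integrability. The complete principle for $s>0$ was left open. We prove it under the following assumptions, where $H_N=\frac1{2N^2}\sum_{i\ne j}g(X_i-X_j)$.
\begin{description}
\item[Assumption (A1)] $0<s<d-2$, the function $g\in C^2(\T\setminus\{0\})$ is even, and $g-\beta|x|^{-s}$ is $C^2$ near the origin for some $\beta>0$.
\item[Assumption (A2)] $d\le12$, or $s\le4$, or $s\ge d-4$.
\item[Assumption (A3)] The initial positions are deterministic and distinct, $\sup_NH_N(0)<\infty$, and $\mu^N_0$ converges weakly to a bounded density $\gamma$.
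\end{description}
For a probability measure $\mu$ set
\[
\N(\mu)=\iint|x-y|^{-s-2}\mu(\mathrm dx)\mu(\mathrm dy),\qquad J(\mu)=\int|E_\mu|^2\dd\mu .
\]
If $\N(\mu)<\infty$, the integral defining $E_\mu$ converges absolutely $\mu$-almost everywhere. We call $\mu\in\X$ \emph{admissible} if $\mu_0=\gamma$ and $\int_0^T(\N(\mu_t)+J(\mu_t))\dd t<\infty$. The rate function is
\begin{equation}\label{rate}
\I(\mu)=\inf\{\Cost(\mu,v):\ \eqref{skeleton}\text{ holds}\}\ \text{ if $\mu$ is admissible},\qquad \I(\mu)=\infty\ \text{ otherwise}.
\end{equation}

\begin{theorem}[Large deviations, cf. Theorem \ref{thm-ldp}]\label{main1}
Suppose that (A1)--(A3) hold. Then $\I$ has compact sublevel sets, and for every Borel set $\mathcal B\subset\X$,
\[
-\inf_{\mathcal B^\circ}\I\le\liminf_{N\to\infty}\frac1N\log\mathbb P(\mu^N\in\mathcal B)\le\limsup_{N\to\infty}\frac1N\log\mathbb P(\mu^N\in\mathcal B)\le-\inf_{\overline{\mathcal B}}\I .
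\]
\end{theorem}

\begin{theorem}[Approximation, cf. Theorem \ref{thm-approx}]\label{main2}
Suppose that (A1)--(A3) hold and $\I(\mu)<\infty$. Then there are regular pairs $(\rho^n,v^n)$, in the sense of Definition \ref{def}, such that $\rho^n\to\mu$ in $\X$ and $\limsup_n\Cost(\rho^n,v^n)\le\I(\mu)$.
\end{theorem}

Assumption (A1) includes the periodic Riesz potentials of \cite{HC23} at every temperature, by a change of time. Thus Theorem \ref{main1} settles the problem completely in dimensions up to twelve. It does not cover the range $d\ge13$, $4<s<d-4$. Assumption (A2) is used only to verify the elementary inequality \eqref{phase} below, and both theorems hold whenever \eqref{phase} does. That inequality fails when $s$ and $d-s$ are both large, and we leave this case open.

\subsection{Applications}
We record two consequences.

\textbf{(1) Exponential moments.} Varadhan's lemma and the two theorems give, for every bounded continuous $\Phi:\X\to\R$,
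\[
\lim_{N\to\infty}\frac1N\log\E\,e^{N\Phi(\mu^N)}=\sup\big\{\Phi(\rho)-\Cost(\rho,v):\ (\rho,v)\text{ a regular pair}\big\}.
\]
Hence the limit exists and can be computed from bounded densities and $C^1$ controls alone.

\textbf{(2) The skeleton equation of fluctuating hydrodynamics.} With $\sqrt\mu\,v$ as the control, \eqref{skeleton} is the skeleton equation of the Dean--Kawasaki equation with interaction $K$. The theorems identify $\I$ with the lower semicontinuous envelope of its restriction to regular paths. In \cite{FG23} the corresponding identification is deduced from the well-posedness of the skeleton equation for all square-integrable controls. Here it is obtained without such a uniqueness theorem.

\subsection{Key argument and technical comments}
We start from the idea of Wang, Wu and Zhang \cite{WWZ22}. Entropy dissipation makes the Fisher information integrable in time. The Fisher information in turn makes the singular nonlocal term integrable, so that two solutions can be compared in $L^1$ by Gronwall's lemma. Their kernels satisfy the Ladyzhenskaya--Prodi--Serrin condition, which fails for every $s>0$. We replace it by the bounds on $\N$ and $J$ that repulsion provides. Their argument then gives uniqueness for regular controls, and hence the lower bound at regular paths. The Fisher information also turns \eqref{skeleton} into a continuity equation with a square-integrable velocity, on which our approximation is built.

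The main difficulty is Theorem \ref{main2}. Mollification at scale $r$ may change the force at $x$ by an amount comparable to
\begin{equation}\label{theta}
\theta(x,r)=\int(r+|x-y|)^{-s-1}\mu(\mathrm dy).
\end{equation}
The cost controls only $E_\mu$, in which large cancellations are possible. A bound of $\theta$ by the force at all scales would be close to the maximum principle for Riesz transforms conjectured in \cite{EN17}, and we do not prove one. We show that, for a small $\delta>0$, the force controls $\theta$ at those scales where $r^{1-2\delta}\theta(x,r)$ reaches a new maximum as $r$ decreases (Proposition \ref{record}). We then smooth each concentration of mass near such a scale. The mass that is not smoothed is multiplied by a slowly varying weight, which preserves the cancellations. The resulting path has a bounded potential, and can be mollified in the usual way.

\subsection{Comparison with \cite{HC23}}
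There are three differences. (i) The lower bound of \cite{HC23} for $s>0$ is restricted to paths with
\[
\int_0^T\big\||\nabla|^{(1+s-d)/2}\mu_t\big\|_{L^{6d/(3d-s-1)}}^3\dd t<\infty,
\]
a condition which serves to control the commutator with the heat kernel. We remove this restriction. (ii) The rate function there is the maximum of the action and an energy term, because the lower semicontinuity of the action was not available. Ours is the action itself, on a domain which includes the condition $\int_0^TJ\dd t<\infty$. (iii) The modulated energy of the initial data is assumed there to vanish in the limit. We need only bounded energy.

\subsection{Comments on the literature}
Sample-path large deviations were obtained in \cite{HHMT24} for potentials less singular than the logarithm, in \cite{GZ02} for Dyson's Brownian motion, and in \cite{CG22} for two-dimensional vortices. For the Dean--Kawasaki equation with singular kernels, see \cite{WZ22} for the subcritical case and \cite{JSW26,Ji26} for the two-dimensional Coulomb case. Our probabilistic part follows the weak convergence approach of \cite{BDF12}, in its relative entropy form.

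The analytic part uses Serre's compensated integrability \cite{Ser18} and the classical hole-filling technique. Lemma \ref{morawetz} is a nonlocal relative of Morawetz inequalities and of the monotonicity formula for biharmonic maps \cite{CWY99}. Its proof uses the Mellin diagonalization familiar from fractional Hardy inequalities \cite{Yaf99}. For Riesz transforms of codimension less than one, lower bounds of the force by densities were proved in \cite{ENV14,JNRT20} through a maximum principle, which is not available in the range (A1).

\subsection{Structure of the paper}
Section \ref{sec2} fixes the notation and gives the entropy estimate. Section \ref{sec3} contains the estimates of the density by the force. Uniqueness for regular controls is proved in Section \ref{sec4}, Theorem \ref{main2} in Section \ref{sec5}, and Theorem \ref{main1} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

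\subsection{Notations}
On $\T$, $|x|$ denotes the distance to the origin. We identify a measure with its density, and equip $\X$ with the uniform metric induced by the Wasserstein distance $W_1$. We write $\Ent(\mu)=\int\mu\log\mu\ge0$ for the entropy and $\F(\mu)=\int|\nabla\mu|^2/\mu$ for the Fisher information. The positive constants $c,C$ may change from line to line. By (A1),
\begin{equation}\label{kernel}
|K|\le C|x|^{-s-1},\qquad|\nabla K|\le C|x|^{-s-2},\qquad\Delta g\le C-c|x|^{-s-2},
\end{equation}
and in particular $K\in W^{1,1}(\T)$.

The centered maximal function
\[
M_\mu f(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\dd\mu
\]
is bounded on $L^2(\mu)$, with a constant depending only on $d$. This follows from the Besicovitch covering theorem \cite[Theorem 2.19]{Mat95}, applied to the periodic extension. If $k\ge0$ is nonincreasing, then
\begin{equation}\label{maximal}
\int k(|x-y|)|f(y)|\mu(\mathrm dy)\le M_\mu f(x)\int k(|x-y|)\mu(\mathrm dy).
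\end{equation}

\subsection{The controlled equation}
For $\varphi\in C^\infty([0,T]\times\T)$ put
\[
\mathcal L_\varphi(\mu)=\int\varphi_T\dd\mu_T-\int\varphi_0\dd\mu_0-\int_0^T\!\!\int(\partial_t\varphi+\Delta\varphi+E_\mu\cdot\nabla\varphi)\dd\mu_t\dd t .
\]

\begin{definition}\label{def}
A \emph{control} for an admissible path $\mu$ is a field $v\in L^2(\mu_t\dd t)$ such that $\mathcal L_\varphi(\mu)=\int_0^T\!\int v\cdot\nabla\varphi\dd\mu_t\dd t$ for all $\varphi$. This is the meaning of \eqref{skeleton}. A \emph{regular pair} $(\rho,v)$ consists of a bounded path $\rho$ with $\rho_0=\gamma$ and a control $v$ for it, such that
\[
\int_0^T\big(\|\nabla\rho_t\|_\infty+\|v_t\|_{C^1}^2\big)\dd t<\infty .
\]
\end{definition}

Bounded paths starting at $\gamma$ are admissible by \eqref{kernel}. By the Riesz representation theorem, an admissible path satisfies
\begin{equation}\label{dual}
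\I(\mu)=\sup_\varphi\Big\{\mathcal L_\varphi(\mu)-\int_0^T\!\!\int|\nabla\varphi|^2\dd\mu_t\dd t\Big\},
\end{equation}
and the infimum in \eqref{rate} is attained when it is finite.

\subsection{Entropy estimate}
The next lemma is the counterpart of the entropy estimate in \cite{WWZ22}.

\begin{lemma}\label{entropy}
Let $\mu$ be admissible with control $v$, and let $b=E_\mu+v$. Then
\[
\int_0^T\F(\mu_t)\dd t\le2\Ent(\gamma)+\int_0^T\!\!\int|b|^2\dd\mu_t\dd t<\infty .
\]
In particular $\mu_t\in W^{1,1}(\T)$ for almost every $t$, and $\nabla\mu=\mu\xi$ with $\xi\in L^2(\mu_t\dd t)$.
\end{lemma}

\begin{proof}
The density $\mu^\eps=e^{\eps\Delta}\mu$ is positive and smooth in space. By the Cauchy--Schwarz inequality, $|e^{\eps\Delta}(\mu b)|^2\le\mu^\eps e^{\eps\Delta}(\mu|b|^2)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\Ent(\mu^\eps)=-\F(\mu^\eps)+\int\nabla\log\mu^\eps\cdot e^{\eps\Delta}(\mu b)\le-\frac12\F(\mu^\eps)+\frac12\int|b|^2\dd\mu .
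\]
Integrate in time, use $\Ent(\mu^\eps_0)\le\Ent(\gamma)$, and let $\eps\to0$ by lower semicontinuity.
\end{proof}

\section{Estimates for the interaction force}\label{sec3}

Constants in this section depend only on $d$, $s$ and $g$. The first two lemmas concern a compactly supported density $\nu\ge0$ on $\R^d$. We denote its mass by $|\nu|$ and its field by $E^0_\nu=-\nabla|\cdot|^{-s}*\nu$.

\begin{lemma}\label{morawetz}
Suppose that (A1) and (A2) hold, and that $\iint|x|^{1-s}|x-y|^{-s-1}\nu(\mathrm dx)\nu(\mathrm dy)<\infty$. Then
\[
\int_0^\infty\Big(\frac{\nu(B(0,r))}{r^s}\Big)^2\frac{\mathrm dr}r\le C\int\frac x{|x|^s}\cdot E^0_\nu\dd\nu .
\]
\end{lemma}

\begin{proof}
Replacing $\nu$ by $\min(\nu,n)\mathbf 1_{\{|x|>1/n\}}$, and using monotone and dominated convergence, we may assume that $\nu$ is bounded and vanishes near the origin.

\textbf{Step 1. Diagonalization.} Write $x=e^t\omega$ with $|\omega|=1$, and set $f(t,\omega)=|x|^{d-s}\nu(x)$. The potential $h=|\cdot|^{-s}*\nu$ is
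\[
h(t,\omega)=\iint|e^{t-t'}\omega-\omega'|^{-s}f(t',\omega')\dd t'\dd\omega',
\]
and the integral on the right-hand side of the lemma equals $-\iint f\,\partial_th\dd t\dd\omega$. The operator $f\mapsto-\partial_th$ commutes with translations in $t$ and with rotations. Its kernel is integrable, because it is $O(e^{t-t'})$ as $t-t'\to-\infty$, is $O(e^{-s(t-t')})$ as $t-t'\to\infty$, and has a singularity of order $s+1<d$.

Put $a=(d-s)/2$ and $b=s/2$, and let $Y_\ell$ be a spherical harmonic of degree $\ell$. By the formula for Fourier transforms of homogeneous functions \cite[Chapter IV, Theorem 4.1]{SW71}, for $-s<\operatorname{Re}\alpha<0$ the potential associated with $f=e^{\alpha t}Y_\ell$ is $G_\ell(\alpha)e^{\alpha t}Y_\ell$, where
\[
G_\ell(\alpha)=c_{d,s}\,\frac{\Gamma(\frac{\ell-\alpha}2)\,\Gamma(b+\frac{\ell+\alpha}2)}{\Gamma(a+\frac{\ell-\alpha}2)\,\Gamma(a+b+\frac{\ell+\alpha}2)},\qquad c_{d,s}>0 .
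\]
The multiplier $-\alpha G_\ell(\alpha)$ of our operator extends continuously to the imaginary axis. Let $f_\ell$ be the component of $f$ of degree $\ell$, and let $\hat f_\ell$ be its unitary Fourier transform in $t$. Plancherel's theorem gives
\begin{equation}\label{diag}
-\iint f\,\partial_th=\sum_{\ell\ge0}\int_\R q_\ell(\tau)\|\hat f_\ell(\tau)\|_{L^2(S^{d-1})}^2\dd\tau,\qquad q_\ell(\tau)=\operatorname{Re}\big(-i\tau G_\ell(i\tau)\big).
\end{equation}
Each $q_\ell$ is even and continuous, and $q_0(0)>0$ because of the pole of $\Gamma(-\alpha/2)$.

\textbf{Step 2. Positivity.} Let $\tau>0$, $z=(\ell+i\tau)/2$ and $\vartheta(y)=\arg(z+y)\in(0,\pi/2]$ for $y\ge0$. The number $G_\ell(i\tau)$ has the same argument as
\[
\frac{\Gamma(z+a)\Gamma(z+b)}{\Gamma(z)\Gamma(z+a+b)}=\prod_{j\ge0}\frac{(z+j)(z+j+a+b)}{(z+j+a)(z+j+b)} .
\]
Hence $q_\ell(\tau)=\tau|G_\ell(i\tau)|\sin\phi$, where
\[
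\phi=\sum_{j\ge0}\big[\vartheta(j)-\vartheta(j+a)-\vartheta(j+b)+\vartheta(j+a+b)\big].
\]
Since $\vartheta$ is strictly convex, $\phi$ is positive and increasing in $a$ and in $b$. It is also symmetric in $a,b$. We claim that
\begin{equation}\label{phase}
\phi<\pi\qquad\text{for all }\ell\ge0,\ \tau>0 .
\end{equation}
If $a=n$ is an integer, the sum telescopes to $\sum_{j<n}[\vartheta(j)-\vartheta(j+b)]$. Each term is less than $\pi/2$, so \eqref{phase} holds if $\min(a,b)\le2$. This covers $s\le4$ and $s\ge d-4$. If $d\le12$, then $\min(a,b)\le3$ and $\max(a,b)\le6$, so it suffices to take $(a,b)=(3,6)$. Maximizing in $\tau$ gives $\vartheta(j)-\vartheta(j+b)\le\arcsin\frac b{2j+b}$. Thus
\[
\phi<\frac\pi2+\arcsin\frac34+\arcsin\frac35<\pi ,
\]
because $(3/4)^2+(3/5)^2<1$. This proves \eqref{phase}. Consequently $q_\ell\ge0$ for all $\ell$, and $q_0>0$ on $\R$.

\textbf{Step 3. The radial part.} Let $\bar f(t)=\int f(t,\omega)\dd\omega\ge0$. For $r=e^t$ we have $r^{-s}\nu(B(0,r))=\int_{-\infty}^te^{-s(t-t')}\bar f(t')\dd t'$. Let $\varphi\ge0$ be a multiple of the Fej\'er kernel with $\varphi\ge1$ on $[0,1]$. Then $e^{-st}\mathbf 1_{\{t>0\}}\le\sum_{n\ge0}e^{-sn}\varphi(t-n)$, so the left-hand side of the lemma is at most $C\|\varphi*\bar f\|_{L^2(\R)}^2$. Since $\hat\varphi$ is bounded and compactly supported, $|\hat\varphi|^2\le Cq_0$. The conclusion follows from \eqref{diag}.
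\end{proof}

We note that \eqref{phase} fails for $d=40$, $s=20$. Indeed, for $\ell=0$ and $\tau=20$, each of the ten terms of the telescoped sum exceeds $\pi/4-\arctan(1/2)>\pi/10$.

The next lemma prevents the interaction energy from concentrating on small scales. We use Serre's inequality \cite{Ser18}: if $k\ge2$ and $\Sigma$ is a smooth, compactly supported field of positive semidefinite symmetric $k\times k$ matrices on $\R^k$, then
\begin{equation}\label{serre}
\int_{\R^k}(\det\Sigma)^{1/(k-1)}\le C_k\|\operatorname{div}\Sigma\|_{L^1}^{k/(k-1)} .
\end{equation}

\begin{lemma}\label{GN}
Suppose that (A1) holds, and let $k=\lfloor s\rfloor+1$. If $\nu$ is supported in a ball of radius $4R$ and $\iint|x-y|^{-s-2}\dd\nu\dd\nu<\infty$, then for every $\eps>0$,
\[
\iint|x-y|^{-s}\dd\nu\dd\nu\le\eps R\int|E^0_\nu|\dd\nu+C\eps^{-k}R^{-s}|\nu|^2 .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\frac k{k+1}(s+1)$, so that $k-1\le s<\sigma<s+1$. Let $\Phi=\int|E^0_\nu|\dd\nu$ and $P(r)=\nu\otimes\nu\{|x-y|<r\}$. We prove that
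\begin{equation}\label{pair}
\sup_{r>0}r^{-\sigma}P(r)\le C\,\Phi^{\frac k{k+1}}|\nu|^{\frac2{k+1}} .
\end{equation}
Integration in $r$ then bounds the energy by $C(R\Phi)^{k/(k+1)}(R^{-s}|\nu|^2)^{1/(k+1)}$, and Young's inequality gives the lemma.

The supremum in \eqref{pair} is finite, and \eqref{pair} is invariant under dilations that preserve mass. We may therefore assume that $P(r)\le2r^\sigma P(1)$ for all $r$. Let $Q$ range over the unit lattice cubes and put $m_Q=\nu(Q)$. Then $P(1)\le3^d\sum_Qm_Q^2$. Define
\[
V_Q=\iint_{Q\times Q}(x-y)\otimes(x-y)\dd\nu\dd\nu .
\]

\textbf{Step 1. Non-degeneracy.} For $0<r<1$, call $Q$ flat if the $k$-th largest eigenvalue of $V_Q$ is less than $r^2m_Q^2/d$. The matrix $V_Q$ is $2m_Q^2$ times the covariance matrix of $\nu|_Q/m_Q$. By Chebyshev's inequality, half of the mass of a flat cube lies within distance $r$ of an affine plane of dimension $k-1$. That region of $Q$ can be divided into $Cr^{1-k}$ sets of diameter less than $r$. By the Cauchy--Schwarz inequality, $Q$ contributes at least $cr^{k-1}m_Q^2$ to $P(r)$. Hence
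\[
\sum_{Q\text{ flat}}m_Q^2\le Cr^{\sigma-k+1}\sum_Qm_Q^2 .
\]
Fix $r=r(d,s)$ so that $Cr^{\sigma-k+1}\le1/2$. If $Q$ is not flat, the sum of the principal $k\times k$ minors of $V_Q$ is at least $cm_Q^{2k}$. There are thus a coordinate projection $\Pi:\R^d\to\R^k$ and a family $\mathcal G$ of cubes such that
\[
\det(\Pi V_Q\Pi^{\top})\ge cm_Q^{2k}\quad\text{for }Q\in\mathcal G,\qquad\sum_{Q\in\mathcal G}m_Q^2\ge cP(1).
\]

\textbf{Step 2. The projected stress.} Take $0\le\varphi\in C_c^\infty(\R^k)$ with $\varphi=1$ on $[-1,1]^k$, and set
\[
\Sigma(w)=\iint\frac{\Pi(x-y)\otimes\Pi(x-y)}{|x-y|^{s+2}}\int_0^1\varphi\big(w-\Pi(y+t(x-y))\big)\dd t\,\nu(\mathrm dx)\nu(\mathrm dy).
\]
Taking the divergence produces a total derivative in $t$. Using the symmetry in $x,y$, we find
\[
\operatorname{div}\Sigma(w)=-\frac2s\int\varphi(w-\Pi x)\,\Pi E^0_\nu(x)\,\nu(\mathrm dx),\qquad\|\operatorname{div}\Sigma\|_{L^1}\le C\Phi .
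\]
Moreover, $\Sigma(w)\ge c\sum_{Q:\,w\in\Pi Q}\Pi V_Q\Pi^\top$. For $k\ge2$, Minkowski's determinant inequality shows that $\det^{1/(k-1)}$ is superadditive on positive semidefinite matrices. Hence \eqref{serre} gives $\sum_{\mathcal G}m_Q^{2k/(k-1)}\le C\Phi^{k/(k-1)}$, and by H\"older's inequality
\[
cP(1)\le\sum_{\mathcal G}m_Q^2\le\Big(\sum_{\mathcal G}m_Q^{\frac{2k}{k-1}}\Big)^{\frac{k-1}{k+1}}|\nu|^{\frac2{k+1}}\le C\Phi^{\frac k{k+1}}|\nu|^{\frac2{k+1}} .
\]
For $k=1$ the same bound follows from $\sup_{\mathcal G}m_Q^2\le C\|\Sigma\|_\infty\le C\Phi$. This proves \eqref{pair}.
\end{proof}

We return to the torus. Recall \eqref{theta}, and put $r_j=2^{-j}$ for $j\ge0$.

\begin{proposition}\label{record}
Suppose that (A1) and (A2) hold. There are $\delta\in(0,1/6]$ and $C$ with the following property. Let $\mu$ be a probability density with $\N(\mu)<\infty$. For $\mu$-almost every $x$, every integer $m\ge0$ such that
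\begin{equation}\label{rec}
r_m^{1-2\delta}\theta(x,r_m)=\max_{0\le i\le m}r_i^{1-2\delta}\theta(x,r_i)
\end{equation}
satisfies $\theta(x,r_m)\le C(1+M_\mu E_\mu(x))$.
\end{proposition}

An index $m$ satisfying \eqref{rec} is called a \emph{record} at $x$.

\begin{proof}
The function $(|\cdot|^{-s-1}*\mu)\mu$ is integrable. Hence its convolution with $|\cdot|^{1-s}$ is finite almost everywhere, and so is $|\cdot|^{-s-1}*\mu$. Fix a point $x$ at which both are finite, and write
\[
B_r=B(x,r),\quad\theta(r)=\theta(x,r),\quad\Theta(r)=r\theta(r),\quad M=M_\mu E_\mu(x),
\]
\[
\mathcal E(r)=\iint_{B_r\times B_r}|y-z|^{-s}\dd\mu\dd\mu,\qquad\Xi(R)=\int_0^R\Theta(r)^2\frac{\mathrm dr}r<\infty .
\]
The values of $\Theta$ at comparable radii are comparable. Thus $\mu(B_{4r})\le Cr^s\Theta(r)$, and $\Theta(r)^2\le C\Xi(R)$ for $r\le2R$. Let $R\le1/16$, so that $B_{4R}$ is a Euclidean ball.

\textbf{Step 1. Localization.} Let $R\le\rho<\rho'\le4R$ and $\lambda=(\rho'-\rho)/R$. Choose $0\le\zeta\le1$ equal to $1$ on $B_\rho$, supported in $B_{(\rho+\rho')/2}$, with $|\nabla\zeta|\le C/(\lambda R)$. Put $\nu=\zeta\mu$. For $y\in\operatorname{supp}\zeta$,
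\[
\beta E^0_\nu(y)=\zeta(y)E_\mu(y)+\int K(y-z)(\zeta(z)-\zeta(y))\mu(\mathrm dz)+O(|\nu|).
\]
If $z\notin B_{\rho'}$, then $|y-z|\ge c\lambda(R+|x-z|)$. Since $|\nu|\le C\theta(R)$, we get
\begin{equation}\label{local}
|E^0_\nu(y)|\le C\Big(|E_\mu(y)|+\lambda^{-s-1}\theta(R)+\frac1{\lambda R}\int_{B_{\rho'}}|y-z|^{-s}\mu(\mathrm dz)\Big).
\end{equation}
For $y\in B_{R/2}$ the last term can be omitted, because then $\zeta(z)=\zeta(y)$ on $B_R$.

\textbf{Step 2. The local energy.} Let $3R\le\rho<\rho'\le4R$. Apply Lemma \ref{GN} to $\nu$ with $\eps=c\lambda$, and use \eqref{local} and $k\le s+1$. For small $c$ this gives
\[
\mathcal E(\rho)\le\tfrac12\mathcal E(\rho')+C\lambda^{-s-1}R^s\Theta(R)\big(\Theta(R)+RM\big).
\]
Since $\mathcal E(4R)<\infty$, iteration along radii converging geometrically to $4R$ (see \cite[Lemma 6.1]{Giu03}) yields
\begin{equation}\label{cacc}
R^{-s}\mathcal E(3R)\le C\Theta(R)\big(\Theta(R)+RM\big).
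\end{equation}

\textbf{Step 3. Decay.} Now take $\rho=R$ and $\rho'=3R$. By the choice of $x$, Lemma \ref{morawetz} applies to $\nu$ with center $x$. Using \eqref{local} on dyadic annuli, we obtain
\begin{align*}
\int_0^R\Big(\frac{\mu(B_r)}{r^s}\Big)^2\frac{\mathrm dr}r
&\le C(M+\theta(R))\sum_{i\ge-1}(2^{-i}R)^{1-s}\mu(B_{2^{-i}R})+CR^{-s}\mathcal E(3R)\\
&\le C\big(RM+\Theta(R)\big)\,\Xi(R)^{1/2}+CR^{-s}\mathcal E(3R).
\end{align*}
On the other hand, for $r\le R$ the definition of $\theta$ gives
\[
\Theta(r)\le C\int_r^R\frac r{r'}\,\frac{\mu(B_{r'})}{r'^s}\frac{\mathrm dr'}{r'}+C\frac rR\Theta(R).
\]
By Young's convolution inequality in the variable $\log r$, it follows that
\[
\Xi(R)\le C\int_0^R\Big(\frac{\mu(B_r)}{r^s}\Big)^2\frac{\mathrm dr}r+C\Theta(R)^2 .
\]
Combining these bounds with \eqref{cacc} and absorbing $\Xi(R)^{1/2}$, we find $C_1\ge1$ such that
\[
\Xi(R)\le C_1\big(\Theta(R)^2+R^2M^2\big)=C_1\big(R\,\Xi'(R)+R^2M^2\big).
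\]
Set $\delta=1/(6C_1)$. Then $(R^{-6\delta}\Xi)'\ge-R^{1-6\delta}M^2$, and integration gives
\begin{equation}\label{decay}
\Theta(r)\le C(r/R)^{3\delta}\big(\Theta(R)+RM\big),\qquad0<r\le R\le1/16 .
\end{equation}

\textbf{Step 4. Records.} Let $m$ be a record, and let $R=2^nr_m$ with $n$ a large fixed integer. If $R>1/16$, then $\theta(r_m)\le r_m^{-s-1}\le C$. Otherwise \eqref{rec} gives $\Theta(R)\le2^{2\delta n}\Theta(r_m)$, and \eqref{decay} gives
\[
\Theta(r_m)\le C2^{-\delta n}\Theta(r_m)+C2^nr_mM .
\]
Choosing $n$ so that $C2^{-\delta n}\le1/2$ completes the proof.
\end{proof}

\section{Uniqueness for regular controls}\label{sec4}

We follow the $L^1$ comparison of \cite{WWZ22}. The bounds on $J$ and $\N$ take the place of their interpolation inequalities.

\begin{theorem}\label{unique}
Suppose that (A1) holds. Let $(\rho,v)$ be a regular pair, and let $\mu$ be an admissible path with the same control $v$. Then $\mu=\rho$.
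\end{theorem}

\begin{proof}
Put $f=\mu-\rho$ and $b=E_\mu+v$. Then $f_0=0$ and
\[
\partial_tf-\Delta f=-\nabla\cdot(fb)-\nabla\cdot(\rho\,K*f).
\]
For almost every $t$, both $f$ and $b$ belong to $W^{1,1}$, by Lemma \ref{entropy} and \eqref{kernel}. Moreover,
\begin{align*}
\int|\nabla f||b|&\le\F(\mu)^{1/2}J(\mu)^{1/2}+\|\nabla\rho\|_\infty\|K\|_1+\big(\F(\mu)^{1/2}+\F(\rho)^{1/2}\big)\|v\|_\infty,\\
\int|f||\nabla b|&\le C\big(\N(\mu)+\|\rho\|_\infty+\|v\|_{C^1}\big).
\end{align*}
Both right-hand sides are integrable in time by Lemma \ref{entropy}, and $fb$ is integrable as well. The characterization of $W^{1,1}$ by absolute continuity on lines shows that $fb$ and $|f|b$ belong to $L^1(0,T;W^{1,1})$, and that the product rule holds for them. Hence
\[
\int\operatorname{sgn}(f)\nabla\cdot(fb)=\int\nabla\cdot(|f|b)=0 .
\]
Also,
\[
\|\nabla\cdot(\rho\,K*f)\|_1\le C\big(\|\nabla\rho\|_\infty+\|\rho\|_\infty\big)\|f\|_1 .
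\]
Thus $f$ solves the heat equation with a source in $L^1((0,T)\times\T)$. Mollifying in space and testing with smooth monotone approximations of $\operatorname{sgn}(f)$, we get for almost every $t$
\[
\|f_t\|_1\le C\int_0^t\big(\|\nabla\rho_r\|_\infty+\|\rho_r\|_\infty\big)\|f_r\|_1\dd r .
\]
Gronwall's lemma and the weak continuity of the paths give $f=0$.
\end{proof}

\section{Approximation of paths with finite cost}\label{sec5}

Throughout this section (A1)--(A3) hold, and $\mu$ is an admissible path with control $v$. We write $E=E_\mu$ and $\xi=\nabla\log\mu$. By Lemma \ref{entropy},
\begin{equation}\label{continuity}
\partial_t\mu+\nabla\cdot(\mu u)=0,\qquad u=E+v-\xi\in L^2(\mu_t\dd t).
\end{equation}
The construction depends on a parameter $L\ge1$. All constants are independent of $L$ unless indicated.

\subsection{Construction of the weights}
Let $\delta$ be as in Proposition \ref{record}, let $p=(2-\delta)/\delta>2$, and let $\theta_j(t,x)$ be the quantity \eqref{theta} for $\mu_t$ at radius $r_j$. For $j\ge0$ define
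\begin{gather*}
S_j=\max_{0\le i\le j}r_i^{1-2\delta}\theta_i,\qquad a_j=\big(r_j^\delta S_j/L\big)^p,\qquad\Lambda_j=Lr_j^{\delta-1},\\
A_j=\sum_{i\le j}a_i,\qquad\chi_j=e^{-A_j},\qquad w_j=\chi_{j-1}-\chi_j,
\end{gather*}
with $A_{-1}=0$ and $\chi_{-1}=1$. Put $A=\sum_ja_j$ and $\chi=e^{-A}$, so that $\chi+\sum_jw_j=1$. The weight $w_j$ is the fraction of the mass that will be smoothed at scale $r_j$. Since $\theta_{j+1}\le2^{s+1}\theta_j$, the definitions give
\begin{equation}\label{basic}
\theta_j\le\Lambda_ja_j^{1/p},\qquad a_0\le1,\qquad2^{\delta-2}a_j\le a_{j+1}\le Ca_j,\qquad a_j\chi_j\le w_j\le a_j\chi_{j-1}.
\end{equation}
The first inequality is an equality when $j$ is a record.

\begin{lemma}\label{weights}
\begin{enumerate}
\item For all $t$, $y$, $j\ge0$ and $r\ge r_j$, we have $\int_{B(y,r)}\chi_{j-1}\dd\mu_t\le CLr^{s+\delta}$.
\item As $L\to\infty$, $A\to0$ almost everywhere with respect to $\mu_t\dd t$, and
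\[
\int_0^T\!\!\int\mathcal W\dd\mu_t\dd t\to0,\qquad\text{where }\ \mathcal W=\sum_{j\ge0}e^{-A_{j-1}/2}a_j\Lambda_j^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound is trivial for $r\ge1/2$. Since $\chi_j$ decreases in $j$, it suffices to treat $r=r_j$ with $j\ge1$. Put $X=\mu_t(B(y,r_j))/(Lr_j^{s+\delta})$. On $B(y,r_j)$ we have $\theta_{j-1}\ge cX\Lambda_{j-1}$, so $\chi_{j-1}\le e^{-(cX)^p}$ by \eqref{basic}. The claim follows because $Xe^{-(cX)^p}\le C$.

(2) For almost every $(t,x)$ the sequence $\theta_j$ is bounded by $|\cdot|^{-s-1}*\mu_t(x)<\infty$. Then $S_j$ is bounded and there are finitely many records. In particular $A$ equals $L^{-p}$ times a finite quantity.

Given $j$, let $m$ be the last record not exceeding $j$. Then $S_j=S_m$, so
\[
a_j\Lambda_j^2=2^{-\delta(j-m)}a_m\Lambda_m^2=2^{-\delta(j-m)}a_m^{1-2/p}\theta_m^2 .
\]
By \eqref{basic}, $e^{-A_{j-1}/2}\le Ce^{-ca_m}$. If $m<m'$ are records, then $\theta_{m'}\ge2^{(1-2\delta)(m'-m)}\theta_m$. Hence the sum of $\theta_m^2$ over the records is bounded by a constant times its last term. Proposition \ref{record} now gives
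\[
\mathcal W\le C\sum_{m\text{ record}}e^{-ca_m}a_m^{1-2/p}\theta_m^2\le C\min(1,A)^{1-2/p}\,(1+M_\mu E)^2 .
\]
Since $M_\mu E\in L^2(\mu_t\dd t)$, dominated convergence applies.
\end{proof}

\subsection{Paths with bounded potential}
Let $\eta$ be a smooth, radially nonincreasing probability density supported in $B(0,1/2)$. Put $\eta^{(r)}=r^{-d}\eta(\cdot/r)$ and $\eta_j=\eta^{(r_j)}$. For $0<\alpha<d$ we have
\begin{equation}\label{A1weight}
|\cdot|^{-\alpha}*\eta_j(z)\le C_\alpha(r_j+|z|)^{-\alpha}.
\end{equation}
Define
\[
\mathcal S[f]=\chi f\mu+\sum_{j\ge0}\eta_j*(w_jf\mu),\qquad\tilde\mu=\mathcal S[1],\qquad\tilde E=K*\tilde\mu,\qquad\tilde\gamma=\tilde\mu_0 .
\]
For a vector field $G$ write $\|G\|_*^2=\int_0^T\!\int|G|^2/\tilde\mu$. To estimate this norm we apply the Cauchy--Schwarz inequality to the sum over $j$ and to the convolution integrals. For instance, $\|\mathcal S[v]\|_*^2\le4\Cost(\mu,v)$.

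\begin{proposition}\label{bounded}
The path $\tilde\mu$ solves \eqref{skeleton}, with initial value $\tilde\gamma$, for some field $\tilde v\in L^2(\tilde\mu_t\dd t)$, and
\begin{equation}\label{positive}
\int_0^T\!\!\int\big(|\cdot|^{-s-1}*\tilde\mu_t\big)^2\dd\tilde\mu_t\dd t<\infty .
\end{equation}
Moreover, $\|\tilde\gamma-\gamma\|_\infty\le C_\gamma L^{-p}$. As $L\to\infty$, $\tilde\mu\to\mu$ in $\X$ and $\limsup\Cost(\tilde\mu,\tilde v)\le\Cost(\mu,v)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Elementary properties.} Let $\mathcal S^n[f]=\chi_nf\mu+\sum_{j\le n}\eta_j*(w_jf\mu)$. The path $\mathcal S^n[1]$ is continuous and lies within distance $r_n$ of $\tilde\mu$, so $\tilde\mu\in\X$. Since $w_j\le a_j\le C_jL^{-p}$,
\[
\sup_tW_1(\tilde\mu_t,\mu_t)\le\sum_jr_j\min(1,C_jL^{-p})\to0 .
\]
At time zero, $S_j\le C\|\gamma\|_\infty$ and so $a_j\le C_\gamma L^{-p}r_j^{2-\delta}$. This gives the bound on $\tilde\gamma-\gamma$.

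We next show that
\begin{equation}\label{growth}
\tilde\mu_t(B(y,r))\le CLr^{s+\delta}\qquad\text{for all }t,y,r .
\end{equation}
We may assume $r\le1$. Let $i$ be the least index with $r_i\le r$. The part $\chi\mu$ and the terms with $j\ge i$ together contribute at most $\int_{B(y,2r)}\chi_{i-1}\dd\mu_t$, which is bounded by Lemma \ref{weights}(1). By the same lemma, a term with $j<i$ has density at most $CLr_j^{s+\delta-d}$. Summing gives \eqref{growth}.

It follows that $|\cdot|^{-s}*\tilde\mu_t\le CL$. Also $\N(\tilde\mu_t)\le C\N(\mu_t)$ by \eqref{A1weight}. The inequality
\[
(|\cdot|^{-s-1}*\tilde\mu)^2\le(|\cdot|^{-s}*\tilde\mu)(|\cdot|^{-s-2}*\tilde\mu)
\]
now proves \eqref{positive}.

\textbf{Step 2. Time derivative.} Let $D_t=\partial_t+u\cdot\nabla$ and $U=|u|+M_\mu u\in L^2(\mu_t\dd t)$. We differentiate \eqref{theta}, using \eqref{continuity}, $\nabla\mu=\mu\xi$ and \eqref{maximal}. The resulting bounds for $\log\theta_i$, $i\le j$, pass to the maximum defining $S_j$. We obtain
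\begin{equation}\label{derivatives}
|\nabla a_j|\le Cr_j^{-1}a_j,\qquad|\nabla a_j|\le p\,a_jM_\mu\xi,\qquad|D_ta_j|\le Cr_j^{-1}a_jU .
\end{equation}
For fixed $j$, the function $\chi_j$ is Lipschitz in space and $\partial_t\chi_j\in L^2(0,T;L^\infty)$. Hence $\partial_t(\chi_j\mu)+\nabla\cdot(\chi_j\mu u)=\mu D_t\chi_j$. Summation by parts gives
\begin{equation}\label{finite}
\partial_t\mathcal S^n[1]+\nabla\cdot\mathcal S^n[u]=\sum_{j<n}(\eta_{j+1}-\eta_j)*(\mu D_t\chi_j)+(\delta_0-\eta_n)*(\mu D_t\chi_n),
\end{equation}
where $\delta_0$ is the Dirac mass. Here $\eta_{j+1}-\eta_j=-\nabla\cdot\Psi_j$, with
\[
\Psi_j(x)=-\int_{r_{j+1}}^{r_j}\frac xr\,\eta^{(r)}(x)\dd r,\qquad|\Psi_j|\le Cr_j\eta_j .
\]
By \eqref{derivatives}, $r_j|D_t\chi_j|\le CU\chi_j\sum_{i\le j}2^{i-j}a_i$. By \eqref{basic}, $a_i\le2^{(2-\delta)(j-i)}a_j$ for $i\le j$, so
\[
\Big(\sum_{i\le j}2^{i-j}a_i\Big)^2\le C\sum_{i\le j}2^{(2-\delta/2)(i-j)}a_i^2\le Ca_j\sum_{i\le j}2^{\delta(i-j)/2}a_i .
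\]
Using $w_j\ge a_j\chi_j$ and $\chi_j\le\chi_i$, we deduce that
\begin{equation}\label{kinetic}
\sum_j\frac{r_j^2|D_t\chi_j|^2}{w_j}\le CU^2\sum_ia_i\chi_i\le CU^2(1-\chi).
\end{equation}
In particular $\sum_jr_j|D_t\chi_j|\le CU$, so the last term of \eqref{finite} tends to zero in distributions. Letting $n\to\infty$,
\[
\partial_t\tilde\mu+\nabla\cdot(\mathcal S[u]+G_1)=0,\qquad G_1=\sum_j\Psi_j*(\mu D_t\chi_j).
\]
By \eqref{kinetic} and Lemma \ref{weights}(2), $\|G_1\|_*^2\le C\int_0^T\!\int U^2(1-\chi)\dd\mu_t\dd t\to0$ as $L\to\infty$.

\textbf{Step 3. Space derivative.} Differentiating $\mathcal S^n[1]$ and letting $n\to\infty$ gives
\[
\nabla\tilde\mu=\mathcal S[\xi]+G_2,\qquad G_2=-\mu\chi\sum_j\nabla a_j+\sum_j\eta_j*(\mu\nabla w_j).
\]
The passage to the limit is justified by the following bounds. Since $w_j=\chi_{j-1}(1-e^{-a_j})$, \eqref{derivatives} implies
\begin{equation}\label{gradw}
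|\nabla w_j|\le Cw_j(1+A_{j-1})\min(r_j^{-1},M_\mu\xi).
\end{equation}
Moreover,
\[
\chi A^2+\sum_jw_j(1+A_{j-1})^2\le e^{-A}A^2+\int_0^Ae^{-z}(1+z)^2\dd z\le C\min(1,A).
\]
Therefore $\|G_2\|_*^2\le C\int_0^T\!\int\min(1,A)(M_\mu\xi)^2\dd\mu_t\dd t\to0$.

Since $u+\xi=E+v$, the path $\tilde\mu$ solves \eqref{skeleton} with
\begin{equation}\label{newcontrol}
\tilde\mu\tilde v=\mathcal S[v]+G_1+G_2+G_3,\qquad G_3=\mathcal S[E]-\tilde\mu\tilde E .
\end{equation}
It remains to show that $\|G_3\|_*\to0$. At almost every time,
\begin{equation}\label{G3}
\int\frac{|G_3|^2}{\tilde\mu}\le\int\chi|E-\tilde E|^2\dd\mu+2\int(1-\chi)|E|^2\dd\mu+2\sum_j\int w_j\,(\eta_j*|\tilde E|^2)\dd\mu .
\end{equation}

\textbf{Step 4. Force on the smoothed mass.} We have $|\tilde E|\le C+C\sum_{i\ge0}f_i$, where $f_i(y)=r_i^{-s-1}\tilde\mu(B(y,r_i))$. By \eqref{growth}, $f_i\le C\Lambda_i$, so $\sum_{i\le j}f_i\le C\Lambda_j$. For $i>j$, Fubini's theorem and \eqref{growth} give $\eta_j*f_i\le C\Lambda_j(r_i/r_j)^{d-s-1}$. Hence
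\[
\eta_j*f_i^2\le C\Lambda_j^2(r_i/r_j)^{d-s-2+\delta}.
\]
The exponent is positive, and Minkowski's inequality yields $\eta_j*|\tilde E|^2\le C\Lambda_j^2$. Since $\sum_jw_j\Lambda_j^2\le\mathcal W$, the last term of \eqref{G3} is at most $C\int\mathcal W\dd\mu$.

\textbf{Step 5. Force on the remaining mass.} We have $E-\tilde E=\sum_j(K-K*\eta_j)*(w_j\mu)$. By \eqref{A1weight}, $|E-\tilde E|\le C\sum_jY_j+|\sum_jZ_j|$, where
\[
Y_j(x)=\int\frac{w_j(z)\,\mu(\mathrm dz)}{(r_j+|x-z|)^{s+1}},\qquad Z_j(x)=\int_{B(x,r_j)}K(x-z)w_j(z)\mu(\mathrm dz).
\]
Both $w_j$ and $\chi$ are bounded by $\chi_{j-1}$. Lemma \ref{weights}(1) therefore gives $Y_j\le C\Lambda_j$ and $\int\chi Y_j\dd\mu\le C\Lambda_j\int w_j\dd\mu$. As $\Lambda_j$ grows geometrically,
\[
\int\chi\Big(\sum_jY_j\Big)^2\dd\mu\le2\sum_{i\le j}\|Y_i\|_\infty\int\chi Y_j\dd\mu\le C\int\mathcal W\dd\mu .
\]

For $Z_j$ we keep the cancellation contained in $E$. Write
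\[
Z_j(x)=w_j(x)E(x)-w_j(x)\int_{B(x,r_j)^c}K(x-z)\mu(\mathrm dz)+\int_{B(x,r_j)}K(x-z)\big(w_j(z)-w_j(x)\big)\mu(\mathrm dz).
\]
By \eqref{basic}, the second term is bounded by $Ca_j\theta_j\le Ca_j\Lambda_jA^{1/p}$. By \eqref{derivatives}, $a_j\le Ca_j(x)$ on $B(x,r_j)$. Together with \eqref{gradw} and $\chi_{j-1}(1+A_{j-1})\le1$, this gives $|\nabla w_j|\le Cr_j^{-1}a_j(x)$ on that ball. The third term is thus at most
\[
C\frac{a_j}{r_j}\int_{B(x,r_j)}|x-z|^{-s}\mu(\mathrm dz)\le C\frac{a_j}{r_j}\sum_{i\ge j}r_i\theta_i\le Ca_j\Lambda_jA^{1/p},
\]
where we used $r_i\Lambda_i=Lr_i^\delta$. Summing over $j$ and applying the Cauchy--Schwarz inequality, we find
\[
\chi\Big|\sum_jZ_j\Big|^2\le2(1-\chi)|E|^2+Ce^{-A}A^{1+2/p}\sum_ja_j\Lambda_j^2\le2(1-\chi)|E|^2+C\mathcal W .
\]

Inserting Steps 4 and 5 into \eqref{G3}, we conclude from Lemma \ref{weights}(2) that
\[
\|G_3\|_*^2\le C\int_0^T\!\!\int\big((1-\chi)|E|^2+\mathcal W\big)\dd\mu_t\dd t\to0 .
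\]
The assertion about the cost follows from \eqref{newcontrol}.
\end{proof}

\subsection{Regular paths}

\begin{theorem}\label{thm-approx}
Let $\mu$ be admissible with control $v$. There are regular pairs $(\rho^n,v^n)$ such that $\rho^n\to\mu$ in $\X$ and $\limsup_n\Cost(\rho^n,v^n)\le\Cost(\mu,v)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Mollification.} Fix $L$ and let $\rho^\eps=e^{\eps\Delta}\tilde\mu$. This path is bounded away from zero, has bounded spatial derivatives, and converges to $\tilde\mu$ in $\X$. It solves \eqref{skeleton} with
\[
\rho^\eps v^\eps=e^{\eps\Delta}(\tilde\mu\tilde v)+G^\eps,\qquad G^\eps=e^{\eps\Delta}(\tilde\mu\tilde E)-\rho^\eps E_{\rho^\eps},
\]
and $v^\eps\in L^2(0,T;C^1)$. Let $Z$ be a standard Gaussian vector and $K^\eps=e^{\eps\Delta}K$. By the Cauchy--Schwarz inequality,
\[
\int_0^T\!\!\int\frac{|G^\eps|^2}{\rho^\eps}\le\E\int_0^T\!\!\int\Big|\int\big[K(x-y)-K^\eps(x-y+\sqrt{2\eps}Z)\big]\tilde\mu_t(\mathrm dy)\Big|^2\tilde\mu_t(\mathrm dx)\dd t .
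\]
Since $|K^\eps(z)|\le C(\sqrt\eps+|z|)^{-s-1}$, the bracket is bounded by $C(1+|Z|)^{s+1}|x-y|^{-s-1}$. It tends to zero for $x\ne y$. By \eqref{positive} and dominated convergence, the right-hand side tends to zero. Hence $\limsup_{\eps\to0}\Cost(\rho^\eps,v^\eps)\le\Cost(\tilde\mu,\tilde v)$.

\textbf{Step 2. The initial value.} Let $\eps<\tau$. We connect $\gamma$ to $\rho^\eps_0=e^{\eps\Delta}\tilde\gamma$ by three short paths. Along all of them the force $E_\rho$ is bounded in $C^1$ by a constant depending on $\gamma$.
\begin{enumerate}
\item Follow the heat flow from $\gamma$ for time $\tau$, with control $-E_\rho$. The cost is at most $C_\gamma\tau$, and $\|\nabla\rho_t\|_\infty\le C_\gamma t^{-1/2}$.
\item Interpolate linearly from $e^{\tau\Delta}\gamma$ to $e^{\tau\Delta}\tilde\gamma$ in time $L^{-p}$, with control
\[
\rho^{-1}\Big(L^p\nabla(-\Delta)^{-1}e^{\tau\Delta}(\tilde\gamma-\gamma)+\nabla\rho\Big)-E_\rho .
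\]
By Proposition \ref{bounded}, this control is bounded in $C^1$ by $C_{\gamma,\tau}$. The cost is at most $C_{\gamma,\tau}L^{-p}$.
\item Follow the heat flow backwards from $e^{\tau\Delta}\tilde\gamma$ to $e^{\eps\Delta}\tilde\gamma$, with control $2\nabla\log\rho-E_\rho$. The Fisher information is the entropy dissipation of the heat flow, so the cost is at most $2\big(\Ent(\tilde\gamma)-\Ent(e^{\tau\Delta}\tilde\gamma)\big)+C_\gamma\tau$.
\end{enumerate}
Continue with $(\rho^\eps,v^\eps)$, shifted in time, and stop at time $T$. The result is a regular pair.

Let $\eps\to0$, then $L\to\infty$, and then $\tau\to0$. Since $\tilde\gamma\to\gamma$ uniformly and $\gamma$ is bounded, the three additional costs tend to zero. The connecting paths stay within $C\sqrt\tau+o(1)$ of $\gamma$, and their total duration tends to zero. By the uniform continuity of $\mu$, the constructed paths converge to $\mu$ in $\X$. Proposition \ref{bounded} and a diagonal choice of the parameters complete the proof.
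\end{proof}

Applying this to an optimal control proves Theorem \ref{main2}.

\section{Large deviations of the particle system}\label{sec6}

We lift the particles to $\R^d$. Away from collisions, \eqref{IPS} has locally Lipschitz coefficients. By \eqref{kernel}, the drift of $H_N$ is bounded above; see \eqref{ito} below. Moreover, $H_N$ is bounded below and diverges at collisions. The usual stopping argument therefore gives a unique global solution, whose law we denote by $\mathbf P_N$.

Let $\mathcal H(\cdot|\cdot)$ denote relative entropy. We use the following form of Girsanov's theorem \cite{Leo12}. If $\mathcal H(\mathbf Q|\mathbf P_N)<\infty$, there are adapted processes $v_i$ such that, under $\mathbf Q$,
\begin{equation}\label{girsanov}
\mathrm dX_i=(F_i+v_i)\dd t+\sqrt2\dd B_i,\qquad\frac14\E\int_0^T\sum_i|v_i|^2\dd t\le\mathcal H(\mathbf Q|\mathbf P_N),
\end{equation}
where the $B_i$ are independent $\mathbf Q$-Brownian motions. For empirical measures we omit the diagonal in $E_{\mu^N}$, $J(\mu^N)$ and $\N(\mu^N)$. In particular $E_{\mu^N}(X_i)=F_i$.

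\begin{proposition}\label{limits}
Suppose that (A1) and (A3) hold.
\begin{enumerate}
\item Let $\mathcal H(\mathbf Q_N|\mathbf P_N)\le CN$ along a sequence $N\to\infty$. Then the laws of $\mu^N$ under $\mathbf Q_N$ are tight on $\X$. If $\mu^N\to\mu$ in law along a subsequence, then $\mu$ is almost surely admissible, and along this subsequence
\[
\E\,\I(\mu)\le\liminf N^{-1}\mathcal H(\mathbf Q_N|\mathbf P_N).
\]
\item Let $(\rho,v)$ be a regular pair, and let $\mathbf Q_N$ be the law of \eqref{IPS} with the additional drift $v(t,X_i)$. Then $\mu^N\to\rho$ in $\mathbf Q_N$-probability, and $N^{-1}\mathcal H(\mathbf Q_N|\mathbf P_N)\to\Cost(\rho,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Tightness.} By It\^o's formula and \eqref{girsanov}, $H_N$ is the sum of a local martingale and a process with derivative
\begin{equation}\label{ito}
-\frac1N\sum_iF_i\cdot(F_i+v_i)+\frac1{N^2}\sum_{i\ne j}\Delta g(X_i-X_j)\le C-\frac12J(\mu^N)-c\,\N(\mu^N)+\frac1{2N}\sum_i|v_i|^2 .
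\end{equation}
After localization, (A3) and the lower bound on $H_N$ give
\begin{equation}\label{apriori}
\sup_N\E\int_0^T\big(J(\mu^N_t)+\N(\mu^N_t)\big)\dd t<\infty .
\end{equation}
Thus $\E\int_0^T\frac1N\sum_i|F_i+v_i|^2\dd t\le C$. Since $W_1(\mu^N_t,\mu^N_{t'})\le\frac1N\sum_i|X_i(t)-X_i(t')|$, the $C^{1/4}$ seminorm of $\mu^N$ has bounded expectation. Tightness follows from the Arzel\`a--Ascoli theorem.

\textbf{Step 2. Passing to the limit.} By Skorokhod's theorem we may assume that $\mu^N\to\mu$ almost surely. Clearly $\mu_0=\gamma$. Truncate the kernel of $\N$ at height $n$. The diagonal then contributes $n/N$, so \eqref{apriori} and monotone convergence give $\E\int_0^T\N(\mu_t)\dd t<\infty$.

For a smooth vector field $\psi$ set $\mathcal K_\psi(\mu)=\int_0^T\!\int\psi\cdot E_\mu\dd\mu_t\dd t$. Multiplying $K$ by a continuous cutoff which vanishes on $B(0,r)$ and equals $1$ outside $B(0,2r)$ turns $\mathcal K_\psi$ into a bounded continuous functional on $\X$. The error is at most $C_\psi r\int_0^T\N\dd t$, both for $\mu^N$ and for $\mu$. Hence $\mathcal K_\psi(\mu^N)\to\mathcal K_\psi(\mu)$ and $\mathcal L_\varphi(\mu^N)\to\mathcal L_\varphi(\mu)$ in probability.

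By It\^o's formula,
\begin{equation}\label{mart}
\mathcal L_\varphi(\mu^N)=\int_0^T\frac1N\sum_i\nabla\varphi(t,X_i)\cdot v_i\dd t+\mathcal M^N_\varphi,\qquad\E|\mathcal M^N_\varphi|^2\le\frac{C_\varphi}N .
\end{equation}
Young's inequality therefore gives
\begin{align*}
2\mathcal K_\psi(\mu^N)-\int_0^T\!\!\int|\psi|^2\dd\mu^N_t\dd t&\le\int_0^TJ(\mu^N_t)\dd t,\\
\mathcal L_\varphi(\mu^N)-\int_0^T\!\!\int|\nabla\varphi|^2\dd\mu^N_t\dd t&\le\frac1{4N}\int_0^T\sum_i|v_i|^2\dd t+\mathcal M^N_\varphi .
\end{align*}
In each inequality, take the maximum over a finite family of test functions containing $0$, take expectations, and let $N\to\infty$ by Fatou's lemma. Then let the family increase to a countable dense set. The first inequality and \eqref{apriori} show that $\E\int_0^TJ(\mu_t)\dd t<\infty$, so $\mu$ is admissible. The second, together with \eqref{dual} and \eqref{girsanov}, proves (1).

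\textbf{Step 3. Regular controls.} Since $\int_0^T\|v_t\|_\infty^2\dd t<\infty$, Novikov's condition holds and
\[
N^{-1}\mathcal H(\mathbf Q_N|\mathbf P_N)=\E\,\Cost(\mu^N,v).
\]
The functionals $\Cost(\cdot,v)$ and $\mu\mapsto\int_0^T\!\int v\cdot\nabla\varphi\dd\mu_t\dd t$ are bounded and continuous on $\X$. By (1) and \eqref{mart}, every limit point of $\mu^N$ is almost surely an admissible path with control $v$. It equals $\rho$ by Theorem \ref{unique}. This proves (2).
\end{proof}

\begin{theorem}\label{thm-ldp}
Suppose that (A1)--(A3) hold. Then $\mu^N$ satisfies the large deviation principle on $\X$ with speed $N$ and good rate function $\I$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Upper bound.} Let $\mathcal B\subset\X$ be closed. Choose a subsequence along which $-N^{-1}\log\mathbf P_N(\mu^N\in\mathcal B)$ converges to its lower limit, which we may assume finite. The conditioned laws $\mathbf Q_N=\mathbf P_N(\,\cdot\mid\mu^N\in\mathcal B)$ satisfy
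\[
\mathcal H(\mathbf Q_N|\mathbf P_N)=-\log\mathbf P_N(\mu^N\in\mathcal B).
\]
Every limit point $\mu$ lies in $\mathcal B$ almost surely. By Proposition \ref{limits}(1), the lower limit is at least $\E\,\I(\mu)\ge\inf_{\mathcal B}\I$.

\textbf{Step 2. Lower bound.} Let $\mathcal B$ be open, let $\mu\in\mathcal B$ with $\I(\mu)<\infty$, and let $\eps>0$. Theorem \ref{thm-approx} provides a regular pair with $\rho\in\mathcal B$ and $\Cost(\rho,v)\le\I(\mu)+\eps$. For the laws $\mathbf Q_N$ of Proposition \ref{limits}(2), $\mathbf Q_N(\mu^N\in\mathcal B)\to1$. The entropy inequality
\[
\log\mathbf P_N(\mu^N\in\mathcal B)\ge-\frac{\mathcal H(\mathbf Q_N|\mathbf P_N)+\log2}{\mathbf Q_N(\mu^N\in\mathcal B)}
\]
gives $\liminf N^{-1}\log\mathbf P_N(\mu^N\in\mathcal B)\ge-\I(\mu)-\eps$.

\textbf{Step 3. Compactness of the sublevel sets.} Let $\nu^n\in\X$ with $\I(\nu^n)\le\lambda$. By Theorem \ref{thm-approx} and Proposition \ref{limits}(2), there are $N_1<N_2<\cdots$ and laws $\mathbf Q_{N_n}$ with
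\[
N_n^{-1}\mathcal H(\mathbf Q_{N_n}|\mathbf P_{N_n})\le\lambda+1/n,
\]
under which $\mu^{N_n}$ lies within distance $1/n$ of $\nu^n$ with probability at least $1-1/n$. By Proposition \ref{limits}(1), $\mu^{N_n}$ converges in law along a subsequence. The Dirac masses at $\nu^n$ have the same limit, which is therefore a Dirac mass at some $\nu\in\X$. Hence $\nu^n\to\nu$ along this subsequence, and Proposition \ref{limits}(1) gives $\I(\nu)\le\lambda$.
\end{proof}

\end{document}
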